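\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Err}{\mathcal E}
\newcommand{\Mm}{\mathfrak M}
\newcommand{\Ad}{\mathcal A}
\newcommand{\bX}{\mathbf X}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\title{Provable autoencoder detection of the pairing transition in the two-component Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the reconstruction error of a masked autoencoder detects pairing in exact ground states of the Two-Component Bose-Hubbard Model. The network sees occupation numbers within distance $r$ of a hidden site and reconstructs the species imbalance there. For hard-core bosons, at every filling and in any trap, the optimal error is exponentially small in $r$ once the attraction exceeds an explicit threshold. No spectral gap is assumed. When the atoms condense, the error of every network is bounded below for all $r$. At half filling, on two- and three-dimensional lattices with $\ell$ sites per cell and coordination number $z$, the two regimes meet at $|U_{AB}|=4zt\,[1+O(\ell^{-1/2})]$, which determines the critical point asymptotically. The number of snapshots needed to separate the regimes does not depend on system size. Exponentially accurate reconstruction is also proved at finite intraspecies repulsion, without an occupation cutoff.
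\end{abstract}

\section{Introduction}

Two species of bosons in an optical lattice can condense separately, forming the Two-Species Superfluid (2SF). A strong enough attraction binds the atoms and destroys both atomic condensates, while the pairs may remain mobile and form a Pair Superfluid (PSF) \cite{kuklov}. This transition is a demanding test for machine learning, because the system can be gapless and spatially uniform on both sides.

Reconstruction errors are a common numerical indicator of such transitions. Kottmann et al.\ used them for the extended Bose-Hubbard chain \cite{kottmann}, and Contessi et al.\ for the 2SF--PSF transition in one dimension \cite{contessi}. Zhu applied diffusion maps directly to Bose-Hubbard snapshots \cite{zhu}, and Cuzzuol, Barbiero and Montorsi proposed a parity order parameter for pairing \cite{cuzzuol}. Our starting point is the work of Chowdhury, Akhouri, Haque and Howard \cite{source}, who found that an autoencoder separates mock 2SF and PSF correlation functions. Their inputs are prescribed exponentials, so the result gives neither a guarantee for the ground state nor a value of the critical coupling. The rigorous guarantees of Huang et al.\ \cite{huang} concern prediction within gapped families and classification from labeled examples.

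On the side of the Hamiltonian, Aizenman et al.\ proved a condensed and a Mott regime for one hard-core species in a staggered potential \cite{aizenman}. A recent preprint bounds the Mott and spin gaps of the Hubbard model on arbitrary graphs by following defect trajectories in imaginary time \cite{mottgap}. It is the closest precedent for our energy estimates, and it also compares singly occupied sites with empty or doubly occupied ones. Our gap bound for $\ell=1$ is a bosonic counterpart of that result, and we claim no novelty for it. Inferring a hidden charge from its surroundings is known in probability as number rigidity \cite{ghosh}, and appears as charge decoding in the study of mixed states \cite{hauser,wang}.

The objective of this paper is to turn the proposal of \cite{source} into a theorem. There are two main new steps. First, we bound the reconstruction error itself, which is a nonlinear function of the measurement distribution. Second, we use monogamy of entanglement to lower the pairing threshold from $2(1+\sqrt2)zt$, the value obtained by bounding each hop separately, to
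\[
u_*=2zt\left(1+\sqrt{1+1/\ell}\right).
\]
An infrared bound, obtained by the method of Kennedy, Lieb and Shastry \cite{kls1,kls2}, shows that this threshold is asymptotically exact as $\ell\to\infty$. The limit $4zt$ is the value given by mean-field theory (cf.\ \cite{altman}). All results are analytical.

\section{Theoretical Background}

\subsection{Two-Component Bose-Hubbard Model}

On a finite connected graph $\Lambda$ with at least two sites, the Hamiltonian is
\[
H=-\sum_{\alpha=A,B}t_\alpha\sum_{\langle x,y\rangle}(b^\dagger_{x\alpha}b_{y\alpha}+\mathrm{h.c.})
+\frac U2\sum_{x,\alpha}n_{x\alpha}(n_{x\alpha}-1)-u\sum_x n_{xA}n_{xB}-\sum_x\mu_xN_x ,
\]
where:
\begin{itemize}
\item $t_A,t_B>0$ are the hopping amplitudes, and $t=\max(t_A,t_B)$;
\item $u=-U_{AB}$ is the interspecies attraction;
\item $N_x=n_{xA}+n_{xB}$ is the density, and $m_x=n_{xA}-n_{xB}$ is the imbalance;
\item $\mu_x$ is arbitrary and may describe a trap or disorder.
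\end{itemize}
Except in Section~\ref{sec:soft} we take $U=\infty$, so each site is in one of the states $0,A,B,AB$. The lowest energy at given particle numbers is $E(N_A,N_B)$. By the Perron--Frobenius theorem the corresponding normalized state $\Psi$ is unique and can be taken positive in the occupation basis.

We partition $\Lambda$ into \emph{cells} of at most $\ell$ sites. Cells $X,Y$ are adjacent, written $X\sim Y$, if an edge joins them; $X=Y$ is allowed. We choose $z$ so that each cell is adjacent to at most $z/\ell$ cells. The adjacency matrix of the cells is $\Ad$, and $\dist(x,y)$ is the graph distance between the cells of $x$ and $y$. There are three main examples:
\begin{itemize}
\item Any graph, with $\ell=1$ and $z$ the maximal degree.
\item The lattice $\Lambda_{d,\ell}$, whose cells form the torus $(\mathbb Z/L\mathbb Z)^d$ with $L\ge4$ even. Each cell has $\ell$ sites, each joined to all sites of the neighboring cells, so $z=2d\ell$. For $\ell=1$ this is the hypercubic lattice.
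\item A box in $\mathbb Z^d$ with hopping up to sup-distance $r_0$. Cubic cells of side $\lceil\sqrt{r_0}\rceil$ make $z$ asymptotic to the bulk coordination number as $r_0\to\infty$.
\end{itemize}

\subsection{Quantum Phases}

The phases are distinguished by the single-particle, spin and pair correlation functions
\[
G_\alpha(x,y)=\langle b^\dagger_{x\alpha}b_{y\alpha}\rangle,\quad
R_S(x,y)=\langle b^\dagger_{xA}b_{xB}b^\dagger_{yB}b_{yA}\rangle,\quad
R_D(x,y)=\langle b^\dagger_{xA}b^\dagger_{xB}b_{yB}b_{yA}\rangle .
\]
For $d\ge2$, the 2SF phase has long-range order in both $G_A$ and $G_B$. We call a regime \emph{paired} if $G_\alpha$ and $R_S$ decay exponentially, uniformly in the volume. A paired regime is a PSF if $R_D$ has long-range order.

\section{Deep Learning techniques}

\subsection{Masked Autoencoders}\label{sec:net}

A masked autoencoder reconstructs a hidden part of its input \cite{he}, so it needs no phase labels. Our data are snapshots $\eta$ of all occupation numbers, drawn with probability $\pi(\eta)=\Psi(\eta)^2$. Fix a site $o$ and the window $B_r=\{x:\dist(o,x)\le r\}$. The network receives the occupations $\omega$ on $B_r\setminus\{o\}$ and returns an estimate $f(\omega)$ of $m_o$.

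One hidden layer suffices. Write $\omega\in\{\pm1\}^\beta$, with $\beta=2(|B_r|-1)$.
\begin{itemize}
\item \textbf{Encoder:} for each $a\in\{\pm1\}^\beta$ there is a unit $\zeta_a=\mathrm{ReLU}(a\cdot\omega-\beta+1)$. It equals $1$ if $\omega=a$ and $0$ otherwise.
\item \textbf{Decoder:} $f=\sum_ac_a\zeta_a$, fitted by least squares. Thus $c_a$ is the mean of $m_o$ over training snapshots with $\omega=a$, or $0$ if there are none.
\end{itemize}

\subsection{Reconstruction Error and Correlations}

The least mean squared error of any network is
\[
\Err_r=\min_f\big\langle(m_o-f(\omega))^2\big\rangle .
\]
Let $p_j(\omega)$ be the joint probability of $\omega$ and $m_o=j\in\{-1,0,1\}$. Put $p=\sum_jp_j$, and define the overlaps $F_{jj'}=\sum_\omega\sqrt{p_j(\omega)p_{j'}(\omega)}$.

\begin{lemma}\label{lem:overlap}
In any hard-core state, pure or mixed, and for any $y\notin B_r$,
\begin{gather*}
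|G_\alpha(o,y)|\le F_{-1,0}+F_{0,1},\qquad |R_S(o,y)|\le F_{-1,1},\\
\tfrac12|G_\alpha(o,y)|^2\le\Err_r\le3\max_{j\ne j'}F_{jj'} .
\end{gather*}
\end{lemma}

\begin{proof}
Let $\Pi_{j\omega}$ project onto the outcome $(j,\omega)$. Each correlation function is the expectation of an operator $O$ of norm one that preserves $\omega$ and shifts $m_o$ by a fixed amount, $\pm1$ or $2$. The first line follows by summing $|\langle\Pi_{j'\omega}O\Pi_{j\omega}\rangle|\le\sqrt{p_jp_{j'}}$.

The optimal $f$ is the conditional mean, so
\begin{equation}\label{eq:var}
\Err_r=\sum_\omega\sum_{j<j'}(j-j')^2\,\frac{p_jp_{j'}}{p}.
\end{equation}
The upper bound follows from $p\ge2\sqrt{p_jp_{j'}}$. Cauchy--Schwarz gives $F_{jj'}^2\le\sum_\omega p_jp_{j'}/p$, and hence $\Err_r\ge F_{-1,0}^2+F_{0,1}^2\ge|G_\alpha|^2/2$.
\end{proof}

\section{Method and data preparation}\label{sec:method}

In this section $N_A=N_B=N$, $E=E(N,N)$ and $u>u_*$. We call a site with $m_x=\pm1$ a $\pm$ \emph{defect}. We equip each snapshot with a hidden matching of its defects and show that long pairs are rare in mean square. The matching is used only in the proof; the network never sees it.

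\paragraph{Ground-State Dynamics:}
Write $H=V-K$, with $V$ diagonal and $K$ the nonnegative hopping matrix. The Markov chain with jump rates $K(\eta,\eta')\Psi(\eta')/\Psi(\eta)$ is irreducible and has stationary law $\pi$. By the eigenvalue equation, its total rate of leaving $\eta$ is $V(\eta)-E$.

\paragraph{Matching of Defects:}
Let the chain carry a perfect matching $\Mm$ between the $+$ and $-$ defects. A hop changes the parity of both its sites, so it is of one of three kinds:
\begin{enumerate}
\item It creates two opposite defects. We match them to each other.
\item It moves a defect. The defect keeps its partner.
\item It annihilates two opposite defects. If they were partners we delete the pair. Otherwise we match their former partners to each other.
\end{enumerate}
The enlarged chain is finite, so it has a stationary law $\nu$. The $\eta$-marginal of $\nu$ is $\pi$.

For a list $M=((x_1,y_1),\dots,(x_k,y_k))$ of pairs, each written with its $+$ site first, define
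\[
\Phi_M(\eta)=\Psi(\eta)\,\nu(\Mm\supset M\mid\eta).
\]
We set $\Phi_M=0$ if a site is repeated. Note that $\Phi_\emptyset=\Psi$. On the support of $\Phi_M$ the occupations on $S=\{x_1,y_1,\dots,x_k,y_k\}$ are fixed. We therefore regard $\Phi_M$ as a vector on $\Lambda\setminus S$, with $N-k$ atoms of each species.

\paragraph{Balance Equations:}
Equate the probability flows into and out of the event $\{\eta,\ \Mm\supset M\}$, and divide by $\Psi(\eta)$. The outflow is $(V-E)\Phi_M$. An incoming hop away from $S$ either leaves $M$ intact, or annihilates defects $a,b$ and merges $(x_i,a),(b,y_i)$ into $(x_i,y_i)$. An incoming hop touching $S$ either moves a defect into $S$ or creates a pair of $M$. Bounding $t_\alpha$ by $t$ in the terms that change $M$, we obtain, entry by entry,
\begin{align}
\big(H_{\Lambda\setminus S}-\mu(S)-E\big)\Phi_M\le t\sum_{i=1}^k\Big[&\sum_{x'\sim x_i}T\Phi_{M[x_i\to x']}+\sum_{y'\sim y_i}T\Phi_{M[y_i\to y']}\nonumber\\
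&+1_{x_i\sim y_i}C_{x_iy_i}\Phi_{M\setminus i}+\sum_{a\sim b}C_{ab}^\dagger\Phi_{M[i\to(x_i,a),(b,y_i)]}\Big].\label{eq:balance}
\end{align}
Here $\mu(S)=\sum_{x\in S}\mu_x$, the sites $x',y',a,b$ lie outside $S$, and $(a,b)$ is ordered. The map $T$ transfers the state $0$ or $AB$ from the site that the defect enters to the site that it leaves, so $\|T\|=1$. The creation map is $C_{xy}=\langle0,AB|_{xy}+\langle AB,0|_{xy}$.

On the sector containing $\Phi_M$, the operator on the left is at least $ku$. Indeed, extend any unit vector in this sector to $\Lambda$ by putting $AB$ on the site of each pair with the larger $\mu$, and $0$ on the other. The result has $N$ atoms of each species, and hops touching $S$ have zero expectation in it. The variational principle gives
\begin{equation}\label{eq:trial}
E\le\langle H_{\Lambda\setminus S}\rangle-\mu(S)-ku .
\end{equation}
Taking the inner product of \eqref{eq:balance} with $\Phi_M\ge0$ now shows that $ku\|\Phi_M\|$ is at most the norm of the right side of \eqref{eq:balance}.

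\paragraph{Averaging over Cells:}
A single $C_{xy}$ has norm $\sqrt2$, but one site cannot saturate this bound with many neighbors at once. For distinct $y_1,\dots,y_\ell\neq x$, the block matrix $(C_{xy_i}C_{xy_j}^\dagger)_{ij}$ has diagonal blocks equal to $2$. Each off-diagonal block transfers a state $0$ or $AB$ between $y_i$ and $y_j$ and has norm one. Hence $\|\sum_jC_{xy_j}^\dagger C_{xy_j}\|\le\ell+1$, which is a form of Anderson's bound \cite{anderson}. Therefore, for any cells $X,Y$ and any set of pairs of distinct sites in $X\times Y$,
\begin{equation}\label{eq:monogamy}
\Big\|\sum_{(x,y)}C_{xy}^\dagger C_{xy}\Big\|\le\ell(\ell+1).
\end{equation}

For a list of cell pairs $\bX=((X_1,Y_1),\dots,(X_k,Y_k))$, set
\[
\varphi(\bX)^2=\ell^{-2k}\sum_{x_i\in X_i,\ y_i\in Y_i}\|\Phi_M\|^2,\qquad \sigma=t\sqrt{1+1/\ell}.
\]
Group the terms of \eqref{eq:balance} according to the cells containing $x',y',a,b$. Cauchy--Schwarz and \eqref{eq:monogamy} give, within each group,
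\begin{gather*}
\Big\|\sum_{x'}T\Phi_{x'}\Big\|^2\le\ell\sum_{x'}\|\Phi_{x'}\|^2,\qquad
\sum_{x,y}\|C_{xy}\Phi\|^2\le\ell(\ell+1)\|\Phi\|^2,\\
\Big\|\sum_{a,b}C_{ab}^\dagger\Phi_{ab}\Big\|^2\le\ell(\ell+1)\sum_{a,b}\|\Phi_{ab}\|^2 .
\end{gather*}
In the first bound, the sum over the replaced site $x_i$ contributes a further factor of at most $\ell$. Minkowski's inequality for the sum over $M$ then yields
\begin{align}
ku\,\varphi(\bX)\le\sum_{i=1}^k\Big[&t\ell\sum_{X'\sim X_i}\varphi(\bX[X_i\to X'])+t\ell\sum_{Y'\sim Y_i}\varphi(\bX[Y_i\to Y'])\nonumber\\
&+\sigma\Ad_{X_iY_i}\varphi(\bX\setminus i)+\sigma\ell^2\sum_{Z\sim Z'}\varphi(\bX[i\to(X_i,Z),(Z',Y_i)])\Big].\label{eq:hier}
\end{align}

\paragraph{Solution of the Hierarchy:}
We bound $\varphi$ by a product, in the spirit of the ground-state expansions of Kirkwood and Thomas \cite{kt}. Let $w(s)$ be the power series with $w(0)=0$ that solves
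\begin{equation}\label{eq:w}
uw=s(\sigma+2tw+\sigma w^2).
\end{equation}
All its coefficients of positive degree are positive. Iterating \eqref{eq:w} from $w=0$ produces polynomials whose coefficients increase to those of $w$, and whose values stay in $[0,1]$ for $0\le s\le u/(2t+2\sigma)$. The series therefore converges on this interval, with $w\le1$. Since $u_*=2z(t+\sigma)$, the right endpoint is $\lambda z$, where $\lambda=u/u_*>1$.

The row sums of $\ell\Ad$ are at most $z$, so $W=\ell^{-1}w(\ell\Ad)$ is well defined. It is symmetric, has strictly positive entries, and satisfies
\begin{gather}
uW=t\ell(\Ad W+W\Ad)+\sigma\Ad+\sigma\ell^2W\Ad W,\label{eq:riccati}\\
\sum_Y\ell W_{XY}\,\lambda^{\dist(X,Y)}\le w(\lambda z)\le1 .\label{eq:substoch}
\end{gather}
The second line uses that $(\Ad^j)_{XY}=0$ for $j<\dist(X,Y)$.

\begin{lemma}\label{lem:product}
For every list, $\varphi(\bX)\le\prod_iW_{X_iY_i}$.
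\end{lemma}

\begin{proof}
Take $u'\in(u_*,u)$ and let $W'$ be the corresponding matrix. Only finitely many lists have $\varphi>0$, so the ratio $\varphi(\bX)/\prod_iW'_{X_iY_i}$ attains a positive maximum $\Theta$. Suppose that a list with $k\ge1$ attains it. By \eqref{eq:riccati} for $W'$, the right side of \eqref{eq:hier} is at most $ku'\Theta\prod_iW'_{X_iY_i}$, while the left side equals $ku\Theta\prod_iW'_{X_iY_i}$. This is impossible. The maximum is therefore attained by the empty list, and $\Theta=1$. Now let $u'\uparrow u$.
\end{proof}

\section{Results}

\subsection{Reconstruction Error in the Paired Regime}

\begin{theorem}\label{thm:paired}
Let $U=\infty$ and $u>u_*=2zt(1+\sqrt{1+1/\ell})$. For every $\Lambda$, every potential $\mu_x$ and every $N_A=N_B=N$, the ground state satisfies
\[
\Err_r\le3\sqrt\ell\,\Big(\frac{u_*}{u}\Big)^{r+1},\qquad
G_\alpha(o,y),\ R_S(o,y)\le2\sqrt\ell\,\Big(\frac{u_*}{u}\Big)^{\dist(o,y)} .
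\]
For $N<|\Lambda|$, the pairing gap $\Delta=E(N+1,N)-\frac12[E(N,N)+E(N+1,N+1)]$ satisfies
\[
\Delta\ge\sqrt{(u/2-zt)^2-(1+1/\ell)z^2t^2}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:overlap}, the first display follows once we show that
\begin{equation}\label{eq:F}
F_{jj'}\le\sqrt\ell\,\lambda^{-(r+1)}\qquad(j\ne j').
\end{equation}
We treat $j=1$ and $j'\in\{0,-1\}$. The remaining case follows by exchanging signs. We use alternating paths, as in the analysis of matching decoders \cite{dennis}.

\emph{An alternating path leaves the window.} Fix $\omega$ with $p_j(\omega)p_{j'}(\omega)>0$. Draw $\Mm$ from $\nu(\cdot\mid j,\omega)$ and, independently, $\Mm'$ from $\nu(\cdot\mid j',\omega)$. Start at $x_0=o$, and follow partners alternately in $\Mm$ and $\Mm'$ until the window is left. Steps in $\Mm$ arrive at $-$ defects of the first snapshot, and steps in $\Mm'$ arrive at $+$ defects of the second. So the path never returns to $o$. Since partners are unique, it repeats no other site either. Every defect in $B_r\setminus\{o\}$ belongs to both snapshots, so the path can always be continued there. It must therefore end at some $x_q\notin B_r$.

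For a possible path $x_0,\dots,x_q$, let $M$ and $M'$ be the lists of its odd and even steps. The union bound gives
\[
1\le\sum_{\text{paths}}\nu(\Mm\supset M\mid j,\omega)\,\nu(\Mm\supset M'\mid j',\omega).
\]
Multiply by $\sqrt{p_jp_{j'}}$, sum over $\omega$, and apply Cauchy--Schwarz. Jensen's inequality gives $\sum_\omega p_j(\omega)\,\nu(\Mm\supset M\mid j,\omega)^2\le\|\Phi_M\|^2$, and so
\[
F_{jj'}\le\sum_{\text{paths}}\|\Phi_M\|\,\|\Phi_{M'}\| .
\]

\emph{Summing over paths.} Fix the cells $X_0,\dots,X_q$ of the path, and let $\bX,\bX'$ be the cell lists of $M,M'$. Summing over $x_1,\dots,x_q$ in these cells gives
\[
\sum\|\Phi_M\|^2\le\ell^{q+1}\varphi(\bX)^2,\qquad\sum\|\Phi_{M'}\|^2\le\ell^q\varphi(\bX')^2 .
\]
By Cauchy--Schwarz and Lemma~\ref{lem:product}, these paths contribute at most
\[
\sqrt\ell\,\prod_{i=1}^q\ell W_{X_{i-1}X_i}\le\sqrt\ell\,\lambda^{-(r+1)}\prod_{i=1}^q\ell W_{X_{i-1}X_i}\lambda^{\dist(X_{i-1},X_i)} .
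\]
By \eqref{eq:substoch}, the last product is the probability of a trajectory of a killed Markov chain on the cells. Each trajectory stops at its first exit from the window, so these probabilities sum to at most one. This proves \eqref{eq:F}.

\emph{The gap.} We may assume $\Delta<u/2$. Repeat Section~\ref{sec:method} in the sector $(N+1,N)$, where one $+$ defect is unmatched. If this defect annihilates with a $-$ defect, the partner of the latter becomes unmatched. Let $\Phi_{x_0,M}$ also specify the position $x_0$ of the unmatched defect, and include $x_0$ in $S$. Define $\varphi(X_0;\bX)$ by also summing over $x_0\in X_0$, with normalization $\ell^{-2k-1}$.

In \eqref{eq:trial}, fill $x_0$ first with $0$ and then with $AB$, and average the two inequalities. The coefficient $ku$ in \eqref{eq:hier} becomes $(k+\frac12)u-\Delta$. The right side gains the two terms
\[
t\ell\sum_{X'\sim X_0}\varphi(X';\bX)+\sigma\ell^2\sum_{Z\sim Z'}\varphi\big(Z';\bX\cup\{(X_0,Z)\}\big).
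\]
At a maximizer of $\varphi(X_0;\bX)/\prod_iW_{X_iY_i}$, equation \eqref{eq:riccati} and $\sum_Z\ell W_{X_0Z}\le w(z)$ give
\[
(k+\tfrac12)u-\Delta\le ku+zt+z\sigma w(z).
\]
The two roots of \eqref{eq:w} have product one, so $w(z)$ is the smaller root. Thus $z\sigma w(z)=u/2-zt-\sqrt{(u/2-zt)^2-z^2\sigma^2}$, which gives the claim.
\end{proof}

\subsection{Location of the Critical Point}

For $d\ge2$ let $\gamma(k)=d^{-1}\sum_i\cos k_i$ and
\[
I_d=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\max(\gamma,0)\sqrt{\frac{1+\gamma}{1-\gamma}} .
\]
This integral was evaluated in \cite{kls2}. We need only $I_2<0.66$ and $I_3<0.36$.

\begin{theorem}\label{thm:2sf}
On $\Lambda_{d,\ell}$ with $d\ge2$, take $U=\infty$, $t_A=t_B=t$, constant $\mu_x$ and $N_A=N_B=|\Lambda|/2$. Suppose that $\xi=u/(4zt)\in[0,1]$ and
\[
g:=\tfrac14\Big[(1-\xi)^2-\sqrt2\,I_d(1+\xi)/\ell\Big]>0 .
\]
Then, for both species and every $r$,
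\[
\liminf_{L\to\infty}\frac1{|\Lambda|}\sum_yG_\alpha(o,y)\ge g,\qquad\liminf_{L\to\infty}\Err_r\ge\frac{g^2}2 .
\]
\end{theorem}

\begin{proof}
Introduce spins by $b^\dagger=S^1+iS^2$ and $n=S^3+\frac12$. Let $s^j_{X\alpha}$ be the average of $S^j_{x\alpha}$ over the cell $X$, and put $J=t\ell^2$. In our sector $H$ differs by a constant from
\[
H_0=-2J\sum_{\langle X,Y\rangle,\alpha}\big(s^1_{X\alpha}s^1_{Y\alpha}+s^2_{X\alpha}s^2_{Y\alpha}\big)-u\sum_xS^3_{xA}S^3_{xB}.
\]

\emph{Gaussian domination.} We follow \cite{kls1}. Write $s_X=s^1_{XA}$. For a real function $h$ on the cells, let $E_h$ be the lowest eigenvalue, over all sectors, of
\[
H_h=H_0+J\sum_{\langle X,Y\rangle}\big[(h_X-h_Y)^2-2(h_X-h_Y)(s_X-s_Y)\big].
\]
Choose a basis in which $S^1,S^2$ are real. Then $S^3$ is imaginary and $S^3_AS^3_B$ is real. Cut the torus into mirror halves between cells. The operator takes the form $P\otimes1+1\otimes P'-\sum_iQ_i\otimes Q_i'$, with real symmetric matrices. The $Q_i$ are $\sqrt{2J}(s_X-h_X)$ and the other three hopping components on the boundary cells, and the $Q_i'$ are their analogues in the other half.

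Write a real ground state as a matrix $\Gamma$, and put $\Gamma_1=(\Gamma\Gamma^T)^{1/2}$ and $\Gamma_2=(\Gamma^T\Gamma)^{1/2}$. The singular value decomposition and Cauchy--Schwarz give
\[
2\Tr(\Gamma^TQ\Gamma Q')\le\Tr(\Gamma_1Q\Gamma_1Q)+\Tr(\Gamma_2Q'\Gamma_2Q').
\]
Using $\Gamma_1,\Gamma_2$ as trial states, we get $2E_h\ge E_{h_1}+E_{h_2}$, where $h_1,h_2$ are the mirror extensions of the two halves of $h$. Choose a minimizer of $E_h$ with the fewest bonds on which $h_X\ne h_Y$. A cut through such a bond would give a minimizer with fewer. Hence $E_h\ge E_0$ for all $h$.

For $h=0$ the same inequality shows that $\Gamma_1$ is a ground state. It has positive trace, so it overlaps the state represented by the identity matrix. That state has total $S^3_\alpha=0$ for both species, since $S^3$ is antisymmetric. The half-filled state $\Psi$ therefore has energy $E_0$.

\emph{Infrared bound.} Being unique in its sector, $\Psi$ is invariant under the lattice symmetries and the exchange of species. For adjacent cells put
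\[
e=\langle s_Xs_Y\rangle=\langle s^2_{XA}s^2_{YA}\rangle,\qquad e_3=\langle s^3_{XA}s^3_{YA}\rangle,\qquad c=\langle S^3_{xA}S^3_{xB}\rangle\le\tfrac14 .
\]
Let $h$ be a normalized real Fourier mode with $k\ne0$, and let $O=\sum_Xh_Xs_X$. Then $\langle O^2\rangle$ is the Fourier transform $\hat g(k)$ of $\langle s_0s_X\rangle$. With $\varepsilon=d(1-\gamma)$, Gaussian domination says that
\[
H_0-E_0-4J\varepsilon\theta O+2J\varepsilon\theta^2\ge0\qquad(\theta\in\mathbb R).
\]
Evaluate this in $\Psi+a\theta O\Psi$. The terms of order $1$ and $\theta$ vanish. The coefficient of $\theta^2$ is $a^2\langle O(H_0-E_0)O\rangle-8J\varepsilon a\hat g+2J\varepsilon$, which must be nonnegative for all real $a$. The spin commutation relations give
\[
2\langle O(H_0-E_0)O\rangle=\langle[O,[H_0,O]]\rangle=4dt\,(e-\gamma e_3+2\xi c).
\]
This is nonnegative at $\gamma=-1$, so $-e_3\le e+2\xi c$. For $\gamma\ge0$ the discriminant condition therefore yields
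\[
\hat g(k)^2\le\frac{e-\gamma e_3+2\xi c}{4\ell^2(1-\gamma)}\le\frac{e+\xi/2}{4\ell^2}\cdot\frac{1+\gamma}{1-\gamma}.
\]
The sum rule $e=L^{-d}\sum_k\gamma(k)\hat g(k)$ now gives, as $L\to\infty$,
\begin{equation}\label{eq:lro}
\frac1{2|\Lambda|}\sum_yG_A(o,y)=L^{-d}\hat g(0)\ge e-\frac{I_d}{2\ell}\sqrt{e+\xi/2}-o(1).
\end{equation}

\emph{Variational bound.} The energy per site is $-4zt(e+\xi c)$. The product of the site states
\[
\tfrac12\sqrt{1+\xi}\,(|0\rangle+|AB\rangle)+\tfrac12\sqrt{1-\xi}\,(|A\rangle+|B\rangle)
\]
has energy $-zt(1+\xi^2)/2$ per site. Since $c\le\frac14$, we get $e\ge e_0=(1-\xi)^2/8$. Apart from the $o(1)$, the right side of \eqref{eq:lro} is convex in $e$, nonpositive at $0$, and equal to $g/2>0$ at $e_0$. It is therefore at least $g/2$ for $e\ge e_0$. The bound on $\Err_r$ follows from Lemma~\ref{lem:overlap}, because $|B_r|/|\Lambda|\to0$.
\end{proof}

For $d=2,3$ we have $2\sqrt2I_d<2$, so $g>0$ whenever $0\le\xi\le1-\sqrt{2/\ell}$. Also $u_*\le4zt(1+1/(4\ell))$. The two theorems combine into our main result.

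\begin{corollary}\label{cor:main}
Consider the half-filled model of Theorem~\ref{thm:2sf} with $d=2$ or $3$, as $L\to\infty$.
\begin{itemize}
\item If $0\le u\le4zt\,(1-\sqrt{2/\ell})$, the ground state is a 2SF, and $\Err_r$ is bounded below by a positive constant independent of $r$.
\item If $u>4zt\,(1+1/(4\ell))$, the ground state is paired, the pairing gap is positive, and $\Err_r$ decays exponentially in $r$.
\end{itemize}
\end{corollary}

The atomic condensates and the large-$r$ reconstruction error thus disappear in the same interval, whose relative width tends to zero as $\ell$ grows. On the simple cubic lattice ($\ell=1$), the theorems give the first behavior for $u\le5t$ and the second for $u\ge29t$. Unlike the error on mock data in \cite{source}, the masked error is \emph{smaller} on the paired side.

\subsection{Training from Finitely Many Snapshots}

\begin{corollary}\label{cor:samples}
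Fix $g_0,\delta\in(0,1)$ and $\lambda_0>1$, and choose $r$ with $3\sqrt\ell\,\lambda_0^{-r-1}\le g_0^2/16$. Train the network of Section~\ref{sec:net} on $n\ge2^{\beta+5}/(\delta g_0^2)$ independent snapshots, and measure its mean squared error on $n$ further ones. With probability at least $1-2\delta$, the result is
\begin{itemize}
\item below $g_0^2/4$ for any ground state in Theorem~\ref{thm:paired} with $u\ge\lambda_0u_*$;
\item above $g_0^2/4$ for any state with $|G_\alpha(o,y)|\ge g_0$ at some $y\notin B_r$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that a pattern of probability $p$ occurs $\kappa$ times in training. The mean squared distance of its coefficient from the conditional mean is then at most $2/(\kappa+1)$. For binomial $\kappa$, the mean of $1/(\kappa+1)$ is at most $1/(np)$. Summing over patterns, the expected excess of the true error over $\Err_r$ is at most $2^{\beta+1}/n$.

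In the first case, Markov's inequality makes the true error at most $g_0^2/8$ with probability at least $1-\delta$. In the second case it is always at least $g_0^2/2$, by Lemma~\ref{lem:overlap}. Each squared error lies in $[0,4]$, so its variance is at most four times its mean. In both cases Chebyshev's inequality bounds the probability of reaching the wrong side of $g_0^2/4$ by $32/(ng_0^2)\le\delta$.
\end{proof}

The sample size does not depend on $|\Lambda|$. For fixed $d$ and $\ell$ it is quasi-polynomial in $1/g_0$.

\subsection{Two-Site Masks at All Couplings}

A second mask follows the phases at every coupling, including the interval left open by Corollary~\ref{cor:main}. Hide two sites $o,y$ and reveal the rest of the lattice. Let $\Err^S$ and $\Err^D$ be the least mean squared errors for $m_o$ and $N_o$.

\begin{proposition}\label{prop:two}
For $U=\infty$, any real $u$ and any particle numbers, the ground state satisfies
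\[
\tfrac12(G_A^2+G_B^2)+4R_S^2\le\Err^S\le\tfrac12(G_A+G_B)+2R_S,
\]
with all correlations evaluated at $(o,y)$. The same holds for $\Err^D$ with $R_D$ in place of $R_S$.
\end{proposition}

\begin{proof}
Given the revealed data $\omega$, number conservation leaves at most four completions. As in \eqref{eq:var}, the error is a sum over unordered pairs of completions of $\pi(\eta)\pi(\eta')/p(\omega)$ times the squared change of the target.

Two completions differ by moving $A$, moving $B$, exchanging $A$ with $B$, or moving both together. The squared changes are $1,1,4,0$ for $m_o$, and $1,1,0,4$ for $N_o$. The sums of $\Psi(\eta)\Psi(\eta')$ over the four types are $G_A,G_B,R_S,R_D$. The upper bounds follow from $p\ge2\Psi(\eta)\Psi(\eta')$. The lower bounds follow from Cauchy--Schwarz, since each $\omega$ has at most $2,2,1,1$ pairs of the four types.
\end{proof}

At large separation both errors persist in a 2SF, only $\Err^D$ persists in a PSF, and neither persists when all four correlations decay. This mask reads the whole lattice, so Corollary~\ref{cor:samples} does not apply to it.

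\subsection{Finite Intraspecies Repulsion}\label{sec:soft}

Now take $\ell=1$, $0<u<U<\infty$, and $\mu_x\le\mu$ with $\mu\ge0$. Let $\Psi$ be a ground state on the full Fock space, with definite particle numbers. Since $m_o$ is unbounded, we measure the error by $P_r=\min_f\pi(f(\omega)\ne m_o)$. Put
\[
\varrho=\frac{2(2U+\mu+zt)}{U-u},\qquad\theta=16(z+2)^2 .
\]

\begin{theorem}\label{thm:soft}
For all these parameters and $y\notin B_r$, we have $P_r\ge G_\alpha(o,y)^2/(2\varrho+2)^2$. If moreover $u\ge4z\theta^2(\ln\theta)\,t\varrho$, then $P_r\le2^{-r}$. In that case $G_\alpha$ decays exponentially.
\end{theorem}

\begin{proof}
\emph{Density bound.} Consider a Fock-space ground state on any subgraph, with edge-dependent hoppings in $[0,t+U/z]$. The inequality $\sum_\alpha\langle b_{x\alpha}^\dagger[H,b_{x\alpha}]\rangle\ge0$ gives
\[
\frac{U-u}2\langle N_x^2\rangle\le\big\langle U(n_{xA}^2+n_{xB}^2)-2un_{xA}n_{xB}\big\rangle\le(2U+\mu+zt)\max_y\langle N_y\rangle .
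\]
At a site of maximal density this implies $\langle N_x\rangle\le\varrho$. It follows that $\langle N_x^2\rangle\le\varrho^2$ at every site.

\emph{Lower bound.} Let $\Pi$ project onto the correctly decoded snapshots, and let $O=b_{o\alpha}^\dagger b_{y\alpha}$. Then $\Pi O\Pi=0$. Since $OO^\dagger$ is diagonal, $|\langle O\rangle|\le\sqrt{P_r}\,(\|O\Psi\|+\|O^\dagger\Psi\|)\le2(\varrho+1)\sqrt{P_r}$.

\emph{Bad boxes.} Run the stationary ground-state chain of Section~\ref{sec:method}, without the matching. Divide positive time into intervals of length $\tau=2\ln\theta/u$, indexed by $j\ge0$. Call the box $(x,j)$ \emph{active} if a hop touches $x$ in interval $j$. Call it \emph{frozen} if there is no such hop and $m_x\ne0$. Boxes of either kind are \emph{bad}.

Prescribe $n_1$ active and $n_2$ frozen boxes, with site sets $S_1(j)$ and $S_2(j)$ in interval $j$. Form $H_j$ from $H$ by deleting the hopping that touches $S_2(j)$ and multiplying the remaining hopping that touches $S_1(j)$ by $\theta^2$. Let $\Pi_j$ impose $m_x\ne0$ on $S_2(j)$. A hop activates at most two boxes, so the Feynman--Kac formula bounds the probability of the prescription by
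\[
\theta^{-n_1}\prod_j\big\|\Pi_je^{-\tau(H_j-E)}\big\| .
\]

The on-site energy obeys $\epsilon_x(a,b)=\frac12[\epsilon_x(a,a)+\epsilon_x(b,b)]+\frac u2(a-b)^2$. A frozen site thus lies at least $u/2$ above $\min\epsilon_x$. A product trial state gives $E\le E_{\Lambda\setminus S_2}+\sum_{x\in S_2}\min\epsilon_x$. Since $z\theta^2t\le U$, the density bound applies to the ground state with enhanced hopping. Using it as a trial state shows that the enhancement lowers the energy by at most $2z\theta^2t\varrho|S_1|$. On the range of $\Pi_j$, therefore,
\[
H_j-E\ge\tfrac u2|S_2(j)|-2z\theta^2t\varrho\,|S_1(j)| .
\]
By hypothesis $2z\theta^2t\varrho\tau\le1$, so the prescription has probability at most $(3/\theta)^{n_1}\theta^{-n_2}$. Any $q$ given boxes are thus all bad with probability at most $(4/\theta)^q=(2z+4)^{-2q}$.

\emph{Neutral clusters.} Join two boxes if they are neighbors in space or consecutive in time. The total imbalance in a finite cluster of bad boxes does not change with time. Indeed, a hop joins two active boxes, and a site with $m_x\ne0$ at the end of an interval is bad on both sides of that time. The total vanishes at late times, so it vanishes at time zero.

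\emph{Two copies.} Draw two histories that are conditionally independent given the time-zero data $\omega$. Then $P_r\le\Pr(m_o\ne m_o')$, because $1-\max_jp(j|\omega)\le1-\sum_jp(j|\omega)^2$. Glue their box graphs by joining the two copies of each $(x,0)$. The glued graph has degree at most $z+2$.

If $m_o\ne m_o'$, a copy of $(o,0)$ is bad. Suppose that its bad cluster is finite and lies over $B_r$. Then its imbalance at time zero vanishes in each copy. But every site other than $o$ contributes equally to the two sums, which forces $m_o=m_o'$. The cluster must therefore contain a self-avoiding path of $r+2$ bad boxes starting at a copy of $(o,0)$.

For a given path, apply Cauchy--Schwarz over $\omega$ to the conditional probabilities of its parts in the two copies. This bounds its probability by $(2z+4)^{-r-2}$. There are at most $2(z+2)^{r+1}$ paths, so $P_r\le2^{-r}$.
\end{proof}

\section{Conclusion}

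We have shown that a masked autoencoder separates atomic condensation from strong pairing in exact ground states of the Two-Component Bose-Hubbard Model. It needs only occupation snapshots from a fixed window, and the number of snapshots does not grow with the system. For hard-core bosons the error bound in the paired regime holds at every filling and in any potential. At half filling on the lattices $\Lambda_{d,\ell}$, both the physical transition and the change in reconstruction error occur at $|U_{AB}|=4zt$ to leading order in large $\ell$.

Several questions are not settled here. We have not proved that the pairs condense, and the paired regime may include insulators as well as the PSF. Proposition~\ref{prop:two} tells these apart but does not determine which occurs. Our proof of the 2SF phase requires hard cores and half filling, and on the ordinary square and cubic lattices the bounds on the critical point remain far apart. Future work could narrow that interval and reduce the width of the network.

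\end{document}
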